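\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{asm}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cyl}{\mathcal{C}}
\DeclareMathOperator{\lip}{lip}

\title{Folded Sobolev functions and the reflexivity of cotangent modules}
\author{Claude}
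\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer in the negative the question, going back to Gigli, whether reflexivity of the Sobolev space $W^{1,p}(X)$ of a metric measure space implies reflexivity of its cotangent module. The counterexample is a compact geodesic space and works for all $p\in(1,\infty)$. We also determine what does follow. By folding Sobolev functions with triangle waves, we copy module-valued martingales into $W^{1,p}(X)$. It follows that if $W^{1,p}(X)$ is reflexive, then the cotangent and tangent modules both have the Radon--Nikod\'ym property. This is optimal: a separable Banach space occurs as the cotangent fiber of a space with reflexive Sobolev space exactly when it and its dual have this property. Moreover, $W^{1,p}(X)$ is separable if and only if the cotangent module has the Radon--Nikod\'ym property, and it is superreflexive if and only if the cotangent module is.
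\end{abstract}

\tableofcontents

\section{Introduction}
In this paper, we study which Banach space properties pass from the Sobolev space of a metric measure space $(X,\sfd,\m)$ to its space of $1$-forms. For $p\in(1,\infty)$, the space $W^{1,p}(X)$ is defined through a substitute $|Df|$ for the length of the gradient; see \cite{Che99,AGS13,AILP24}. Gigli~\cite{Gig18} showed that $|Df|$ is the pointwise norm of a linear differential $\der f$, with values in the \emph{cotangent module} $L^p(T^*X)$. For the Lebesgue measure on $\R^n$, this module is $L^p(\R^n;\R^n)$. In general it is the closure of the finite sums $\sum_k\indi_{A_k}\der g_k$, and it is much larger than the space of differentials.

Reflexivity of $W^{1,p}(X)$ is a frequent hypothesis in this theory. It implies, for instance, that Lipschitz functions are dense in norm. It was proved by Cheeger~\cite{Che99} under doubling and a Poincar\'e inequality, by Ambrosio, Colombo and Di~Marino~\cite{ACD15} under metric doubling alone, and by Eriksson-Bique and Soultanis~\cite{ES24} in finite Hausdorff dimension. For weighted reflexive Banach spaces, see \cite{PR23}. It can fail on compact spaces~\cite{ACD15}. Since $f\mapsto(f,\der f)$ embeds $W^{1,p}(X)$ into $L^p(\m)\oplus L^p(T^*X)$, reflexivity of the module is a sufficient condition, and it is the condition behind the results just listed. This leads to the following question.
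\begin{quote}
\emph{If $W^{1,p}(X)$ is reflexive, must $L^p(T^*X)$ be reflexive?}
\end{quote}
It goes back to \cite[Section 2.2]{Gig18}, and Ambrosio, Ikonen, Lu\v{c}i\'c and Pasqualetto record it as open in \cite[Section 6.2]{AILP25}. The closest results we know are the following two. The norm of $W^{1,2}(X)$ is Hilbertian if and only if the norm of the module is~\cite[Proposition 2.3.17]{Gig18}, and reflexivity of a separable module can be checked on its fibers~\cite{LPV24}.

We show that the answer is no, and we find the optimal replacement. If $W^{1,p}(X)$ is reflexive, then $L^p(T^*X)$ and its dual have the Radon--Nikod\'ym property (Theorem~\ref{thm:main1}). Conversely, for every infinite-dimensional separable Banach space $B$ such that $B$ and $B^*$ have this property, there is a compact geodesic space with reflexive Sobolev space and cotangent module $L^p(\m;B)$ (Theorem~\ref{thm:main2}). Taking for $B$ the dual of James's space gives the counterexample. In contrast, the question has a positive answer when ``reflexive'' is replaced by ``superreflexive''.

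The method comes from Sasaya's construction of energy measures for nonlinear Dirichlet structures~\cite{Sas26a,Sas26b}. If $T_n$ is a triangle wave of slope $\pm1$ and small period, then the folded function $T_n\circ g$ is uniformly small but has the same local energy as $g$. It can therefore be cut off at almost no cost. Sasaya uses this to localize an energy, and to pass Clarkson-type inequalities from the energy to its energy measures. We use the same operation, but we keep track of the sign that the energy forgets. For a Lipschitz cutoff $\chi$,
\begin{equation}\label{eq:idea}
\der\bigl(\chi\cdot T_n\circ g\bigr)=\chi\,(T_n'\circ g)\,\der g+o(1)\qquad(n\to\infty),
\end{equation}
and on $\{|\der g|>0\}$ the sign $T_n'\circ g$ is asymptotically independent of all data fixed beforehand. Thus every $1$-form, multiplied by a suitable random sign, is close to a differential. Using skew waves and iterating, we copy martingales with values in $L^p(T^*X)$ into $W^{1,p}(X)$. Properties of the module that are detected by martingales are then controlled by the Sobolev space. Reflexivity is not such a property, and \eqref{eq:idea} indicates where to look for a counterexample: in a space where the unsigned forms are not differentials. Infinite-dimensional tori are spaces of this kind.

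Several other ingredients have well-known relatives. In Euclidean space, the correspondence between laminates and martingales appears for example in \cite{BSV13}. Forcing strong convergence by very small perturbations is a standard device of convex integration~\cite{Kir03}. Sums of small oscillating functions are used in connection with the Radon--Nikod\'ym property in \cite{BL18}. Our pointwise treatment of martingales with values in a module is in the spirit of Turett and Uhl~\cite{TU76}.

We do not give a necessary and sufficient condition on the module for reflexivity of $W^{1,p}(X)$. In fact no such condition exists; see Proposition~\ref{prop:cube}.

The paper is arranged as follows. Section~\ref{sec:results} contains the definitions and the main theorems, and Section~\ref{sec:basic} lists the known facts that we use. In Section~\ref{sec:fold} we realize martingales by folded functions, and in Section~\ref{sec:RNP} we prove Theorem~\ref{thm:main1}. Theorem~\ref{thm:main2} is proved in Section~\ref{sec:tori}. Section~\ref{sec:ex} gives examples, including the counterexample, and Section~\ref{sec:arg} lists some open questions.

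\subsection*{Notation}
\begin{itemize}
\item All Banach spaces are real. RNP stands for the Radon--Nikod\'ym property. We fix $p\in(1,\infty)$, set $q=p/(p-1)$, and write $\|\cdot\|_p$ for the norm of $L^p(\m)$.
\item For a Lipschitz function $f$, we set $\lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$, with value $0$ at isolated points.
\item $\T=\R/\Z$, and $|t|_\T$ is the distance from $t$ to $\Z$.
\item For $\lambda\in(0,1)$ and $n\in\N$, we set $I_\lambda=[0,\lambda)+\Z$ and define the skew triangle wave
\[
T_n^\lambda(t)=\int_0^t\bigl(\indi_{I_\lambda}(ns)-\lambda\bigr)\,\der s .
\]
It is $1$-Lipschitz, vanishes at $0$, and satisfies $|T^\lambda_n|\le1/n$.
\end{itemize}

\section{Framework and main results}\label{sec:results}
A \emph{metric measure space} is a complete separable metric space $(X,\sfd)$ with a nonzero Borel measure $\m$ that is finite on bounded sets.

\begin{defi}[Sobolev space, \cite{AGS13,AILP24}]\label{defi:sob}
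We call $G\in L^p(\m)$ a \emph{relaxed slope} of $f\in L^p(\m)$ if there are boundedly supported Lipschitz functions $f_j$ such that $f_j\to f$ in $L^p(\m)$ and $\lip f_j$ converges weakly in $L^p(\m)$ to some $G'\le G$. The space $W^{1,p}(X)$ consists of the functions that have a relaxed slope. Each such $f$ has an $\m$-a.e.\ smallest relaxed slope $|Df|$, and $W^{1,p}(X)$ is a Banach space with the norm $(\|f\|_p^p+\||Df|\|_p^p)^{1/p}$.
\end{defi}

An \emph{$L^p(\m)$-normed module} is a Banach space $M$ that is an $L^\infty(\m)$-module and carries a pointwise norm $|\cdot|:M\to L^p(\m)$. This means that, $\m$-a.e.,
\[
|\omega|\ge0,\qquad|\omega+\eta|\le|\omega|+|\eta|,\qquad|h\omega|=|h||\omega|,
\]
and that $\|\omega\|=\||\omega|\|_p$.

\begin{defi}[Cotangent and tangent modules, \cite{Gig18,GP20}]\label{defi:cot}
Up to isomorphism, there is a unique $L^p(\m)$-normed module $L^p(T^*X)$ with a linear map $\der:W^{1,p}(X)\to L^p(T^*X)$ such that $|\der f|=|Df|$ and the finite sums $\sum_k\indi_{A_k}\der g_k$, with disjoint Borel sets $A_k$, are dense. It is called the \emph{cotangent module}.

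The \emph{tangent module} $L^q(TX)$ is the space of bounded $L^\infty(\m)$-linear maps $v:L^p(T^*X)\to L^1(\m)$. It is an $L^q(\m)$-normed module, where $|v|$ is the least function with $|v(\omega)|\le|v||\omega|$ for all $\omega$. The pairing $\langle v,\omega\rangle=\int v(\omega)\,\der\m$ identifies it isometrically with the Banach dual of $L^p(T^*X)$.
\end{defi}

Our first result holds on every metric measure space.

\begin{thm}\label{thm:main1}
Let $(X,\sfd,\m)$ be a metric measure space.
\begin{enumerate}
\item $W^{1,p}(X)$ is separable if and only if $L^p(T^*X)$ has the RNP.
\item If $W^{1,p}(X)$ is reflexive, then $L^p(T^*X)$ and $L^q(TX)$ are separable and have the RNP.
\item $W^{1,p}(X)$ is superreflexive if and only if $L^p(T^*X)$ is superreflexive.
\item If $W^{1,p}(X)$ has Rademacher type or cotype $t$, then so does $L^p(T^*X)$. In particular, $W^{1,2}(X)$ is isomorphic to a Hilbert space if and only if $L^2(T^*X)$ is.
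\end{enumerate}
\end{thm}

The second result shows that nothing beyond (1) and (2) can be said about the fibers.

\begin{thm}\label{thm:main2}
Let $B$ be an infinite-dimensional separable Banach space with the RNP. Let $X=\T^\N$ with its Haar probability measure $\m$. There is a translation-invariant geodesic metric $\sfd$ on $X$, inducing the product topology, such that the following hold for every $p\in(1,\infty)$.
\begin{enumerate}
\item $L^p(T^*X)$ is isomorphic, as a normed module, to $L^p(\m;B)$.
\item $W^{1,p}(X)$ is reflexive if and only if $B^*$ has the RNP.
\end{enumerate}
\end{thm}

We say that a space \emph{has cotangent fiber $B$} if Theorem~\ref{thm:main2}~(1) holds for it.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item There is a compact geodesic metric measure space such that, for every $p\in(1,\infty)$, $W^{1,p}(X)$ is reflexive and $L^p(T^*X)$ is not.
\item A separable Banach space $B$ is the cotangent fiber of some metric measure space if and only if $B$ has the RNP. It is the cotangent fiber of a space with reflexive $W^{1,p}$ if and only if $B$ and $B^*$ have the RNP.
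\end{enumerate}
\end{cor}

\section{Basic properties of Sobolev spaces and martingales}\label{sec:basic}
In Sections~\ref{sec:basic}--\ref{sec:RNP} we fix a metric measure space and write
\[
W=W^{1,p}(X),\qquad M=L^p(T^*X),\qquad M^*=L^q(TX).
\]
We use the following calculus rules; see \cite{AGS13,AILP24}, \cite[Section 2.2]{Gig18} and \cite{GP20}.
\begin{description}
\item[(S1)] If $f_j\in W$ converge to $f$ weakly in $L^p(\m)$ and $\liminf_j\|\der f_j\|<\infty$, then $f\in W$ and $\|\der f\|\le\liminf_j\|\der f_j\|$.
\item[(S2)] Let $f\in W$. If $N\subset\R$ is a Lebesgue-null Borel set, then $|\der f|=0$ a.e.\ on $f^{-1}(N)$. If $\varphi$ is Lipschitz and $\varphi(0)=0$, then $\varphi\circ f\in W$ and $\der(\varphi\circ f)=(\varphi'\circ f)\,\der f$.
\item[(S3)] If $f,g\in W\cap L^\infty(\m)$, then $fg\in W$ and $\der(fg)=f\,\der g+g\,\der f$.
\end{description}
Set $X_0=\{x\in X\mid\m(\{x\})=0\}$ and $\mu=\m|_{X_0}$. The measure $\mu$ is nonatomic. By (S2), every $\der f$ vanishes at the atoms of $\m$. Hence every element of $M$ or $M^*$ vanishes outside $X_0$.

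A \emph{finite filtration} on a probability space $(\Omega,\PP)$ is a sequence $\A_0=\{\Omega\},\A_1,\dots$ of finite partitions into sets of positive measure, each refining the previous one. We write $\EE_k$ for the conditional expectation given $\A_k$. If $Z$ is constant on $a\in\A_k$, we write $Z(a)$ for its value there. We need the following facts about Banach spaces.
\begin{description}
\item[(B1)] If $Y$ fails the RNP, there is a uniformly bounded $Y$-valued martingale $(y_n)$, adapted to a finite filtration, with $y_0=0$ and $\inf_n\EE\|y_n-y_{n-1}\|>0$. See \cite[Chapter V]{DU77} or \cite[Chapter 2]{Pis16}.
\item[(B2)] Reflexive spaces have the RNP, and the RNP passes to closed subspaces and finite direct sums. If $V$ is separable, then $V^*$ has the RNP if and only if it is separable. See \cite[Chapters III and VII]{DU77}.
\item[(B3)] Let $\nu$ be a finite measure. If $B$ has the RNP, every linear contraction $L^1(\nu)\to B$ has the form $\phi\mapsto\int\phi u\,\der\nu$ with $u\in L^\infty(\nu;B)$ and $\|u\|_B\le1$ a.e. If $B^*$ has the RNP, then $L^p(\nu;B)^*=L^q(\nu;B^*)$. See \cite[Chapters III and IV]{DU77}.
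\item[(B4)] If $Y$ is not superreflexive, there is $\delta>0$ such that, for every $N$, the unit ball of $Y$ contains a dyadic martingale $(y_j)_{j=0}^N$ with $\|y_j-y_{j-1}\|\ge\delta$ everywhere~\cite{Jam72a}. If $Y$ is superreflexive, there are $C,t\in(1,\infty)$ such that $(\sum_j\|f_j\|^t)^{1/t}\le C\|\sum_jf_j\|$ for every finite basic sequence $(f_j)$ in $Y$ with basis constant at most $4$~\cite{Jam72b}.
\end{description}

\begin{lem}\label{lem:sep}
\begin{enumerate}
\item $W$ is separable if and only if $M$ is separable.
\item If $W$ is reflexive, or if $M$ has the RNP, then $W$ is separable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The space $W$ embeds in $L^p(\m)\oplus M$. Conversely, in Definition~\ref{defi:cot} we may take the $g_k$ from a dense subset of $W$ and the $A_k$ from a countable algebra generating the Borel sets.

(2) If $W$ is reflexive, the adjoint of the injection $W\to L^p(\m)$ has dense range. So $W^*$ is separable, and hence so is $W$. (This case is in \cite{ACD15}.)

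Now let $M$ have the RNP. Then $W$ has it too, by (B2). By (S1), the closed unit ball $K$ of $W$ is compact and metrizable in the weak topology of $L^p(\m)$. By the Dixmier--Ng theorem~\cite{Ng71}, $W$ is the dual of the space $V$ of linear functionals whose restrictions to $K$ are continuous in this topology. Since $V$ embeds isometrically in $C(K)$, it is separable. Hence $W$ is separable by (B2).
\end{proof}

\section{Realization of martingales by folded functions}\label{sec:fold}
The following lemma is the only place where the calculus rules are used to build Sobolev functions.

\begin{lem}[Folding]\label{lem:fold}
Let $\omega_1,\dots,\omega_N\in M$ and $\lambda_1,\dots,\lambda_N>0$ satisfy $\sum_i\lambda_i=1$ and $\sum_i\lambda_i\omega_i=0$. Let $E\subset X_0$ be Borel, let $H\subset L^1(\mu)$ be finite, and let $\epsilon>0$. Then there are a Borel partition $E=E_1\sqcup\dots\sqcup E_N$ and $f\in W$ such that
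\[
\|f\|_p+\Bigl\|\der f-\sum_i\indi_{E_i}\omega_i\Bigr\|<\epsilon,
\qquad
\Bigl|\int_{E_i}h\,\der\mu-\lambda_i\int_Eh\,\der\mu\Bigr|<\epsilon
\]
for all $h\in H$ and all $i$.
\end{lem}
\begin{proof}
For $N=1$ take $f=0$. Let $N=2$, $\lambda=\lambda_1$ and $\omega=\indi_E(\omega_1-\omega_2)$. For any partition $E=E_1\sqcup E_2$, we have
\[
\indi_{E_1}\omega_1+\indi_{E_2}\omega_2=(\indi_{E_1}-\lambda)\omega .
\]
By Definition~\ref{defi:cot} and inner regularity, there is a finite sum $\omega'=\sum_k\indi_{C_k}\der g_k$ with $\|\omega-\omega'\|<\epsilon/3$, where the $C_k$ are disjoint compact sets and $C_k\subset E\cap\{|\der g_k|>0\}$. Here we fix Borel representatives of $g_k$ and $|\der g_k|$. Put $\chi_k=(1-L\,\sfd(\cdot,C_k))\vee0$, with $L$ so large that
\[
\sum_k\|(\chi_k-\indi_{C_k})\,\der g_k\|<\epsilon/3 .
\]

Let $E'=E\setminus\bigcup_kC_k$. By Lyapunov's convexity theorem, there is a Borel set $A'\subset E'$ with $\int_{A'}h\,\der\mu=\lambda\int_{E'}h\,\der\mu$ for all $h\in H$. Define
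\[
f_n=\sum_k\chi_k\cdot(T_n^\lambda\circ g_k),\qquad
A_n=A'\cup\bigcup_k\{x\in C_k\mid ng_k(x)\in I_\lambda\}.
\]
By (S2) and (S3), $f_n\in W$ and
\[
\der f_n=\sum_k\chi_k\bigl(\indi_{I_\lambda}(ng_k)-\lambda\bigr)\der g_k+\sum_k(T_n^\lambda\circ g_k)\,\der\chi_k .
\]
If $\chi_k$ is replaced by $\indi_{C_k}$ in the first sum, that sum becomes $(\indi_{A_n}-\lambda)\omega'$. Therefore
\[
\|f_n\|_p+\|\der f_n-(\indi_{A_n}-\lambda)\omega\|
\le\frac{2\epsilon}3+\frac1n\sum_k\bigl(\|\chi_k\|_p+\|\der\chi_k\|\bigr).
\]
By (S2) and the choice of $C_k$, the image of $h\,\mu|_{C_k}$ under $g_k$ has a density $\rho\in L^1(\R)$. Since $\indi_{I_\lambda}(n\,\cdot)\to\lambda$ weakly$^*$ in $L^\infty(\R)$, we get
\[
\int_{A_n\cap C_k}h\,\der\mu=\int_\R\indi_{I_\lambda}(nt)\rho(t)\,\der t\longrightarrow\lambda\int_{C_k}h\,\der\mu .
\]
Thus $f=f_n$, $E_1=A_n$ and $E_2=E\setminus A_n$ are as required for large $n$.

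For $N\ge3$ we use induction. Let $\bar\omega=(1-\lambda_1)^{-1}\sum_{i\ge2}\lambda_i\omega_i$. Apply the case $N=2$, with $\epsilon/2$, to the forms $\omega_1,\bar\omega$ and the weights $\lambda_1,1-\lambda_1$. This gives $E=E_1\sqcup\bar E$ and a function $f'$. Then apply the induction hypothesis on $\bar E$, with $\epsilon/2$, to the forms $\omega_i-\bar\omega$ and the weights $\lambda_i/(1-\lambda_1)$, $i\ge2$. This gives $\bar E=E_2\sqcup\dots\sqcup E_N$ and a function $f''$. Since
\[
\indi_{E_1}\omega_1+\indi_{\bar E}\bar\omega+\sum_{i\ge2}\indi_{E_i}(\omega_i-\bar\omega)=\sum_i\indi_{E_i}\omega_i,
\]
the function $f=f'+f''$ has the stated properties.
\end{proof}

We now fix a finite filtration $(\A_n)$ on $(\Omega,\PP)$. Let $(Y,s)$ denote either $(M,p)$ or $(M^*,q)$. If $Z:\Omega\to Y$ is $\A_n$-measurable, we regard $|Z|$ as a function on $X_0\times\Omega$. The same applies to $V(Z)$, when $V$ is $M^*$-valued and $Z$ is $M$-valued.

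\begin{defi}
A \emph{copy of $\A_k$} is a Borel partition $\pi=(X_a)_{a\in\A_k}$ of $X_0$, in which empty sets are allowed. For $n\ge k$, a copy $(X_b)_{b\in\A_n}$ \emph{refines} $\pi$ if $X_b\subset X_a$ whenever $b\subset a$. For an $\A_k$-measurable $Z:\Omega\to Y$ and for $\phi\in L^1(\mu\otimes\PP)$, we set
\[
J_\pi Z=\sum_{a\in\A_k}\indi_{X_a}Z(a),\qquad
R_\pi\phi=\sum_{a\in\A_k}\frac1{\PP(a)}\int_{X_a\times a}\phi\,\der(\mu\otimes\PP).
\]
We write $\pi_0$ for the unique copy of $\A_0$.
\end{defi}

Each $R_\pi$ is a positive bounded linear functional, and $R_{\pi_0}\phi=\int\phi\,\der(\mu\otimes\PP)$. If $Z$ and $V$ are $\A_k$-measurable, then $J_\pi Z$ does not change when $\pi$ is refined, and
\begin{equation}\label{eq:JR}
\|J_\pi Z\|^s=R_\pi\bigl(|Z|^s\bigr),\qquad\langle J_\pi V,J_\pi Z\rangle=R_\pi\bigl(V(Z)\bigr).
\end{equation}
If $Z$ is only $\A_n$-measurable for some $n\ge k$, we define the seminorm $\|Z\|_\pi$ by
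\begin{equation}\label{eq:pinorm}
\|Z\|_\pi^s=R_\pi\bigl(|Z|^s\bigr)=\sum_{a\in\A_k}\ \sum_{b\in\A_n,\,b\subset a}\frac{\PP(b)}{\PP(a)}\|\indi_{X_a}Z(b)\|^s .
\end{equation}
By Jensen's inequality, $\|\EE_lZ\|_\pi\le\|Z\|_\pi$ for $k\le l\le n$.

\begin{prop}\label{prop:step}
Let $\pi$ be a copy of $\A_k$, let $n>k$, and let $\Delta:\Omega\to M$ be $\A_n$-measurable with $\EE_k\Delta=0$. Let $H\subset L^1(\mu\otimes\PP)$ be compact and let $\epsilon>0$. Then there are a copy $\pi'$ of $\A_n$ refining $\pi$ and $f\in W$ such that
\[
\|f\|_p+\|\der f-J_{\pi'}\Delta\|<\epsilon,\qquad|R_{\pi'}\phi-R_\pi\phi|<\epsilon\quad(\phi\in H).
\]
\end{prop}
\begin{proof}
The norms of $R_\pi$ and $R_{\pi'}$ are at most $\max_{b\in\A_n}\PP(b)^{-1}$, whatever $\pi'$ is. So we may replace $H$ by a finite net and assume that it is finite. For $\phi\in H$ and $b\in\A_n$, let
\[
h_{\phi,b}=\PP(b)^{-1}\int_b\phi(\cdot,\xi)\,\der\PP(\xi)\in L^1(\mu).
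\]
For each $a\in\A_k$, apply Lemma~\ref{lem:fold} to the set $X_a$, the forms $\Delta(b)$, the weights $\lambda_b=\PP(b)/\PP(a)$ for $b\subset a$, the functions $h_{\phi,b}$, and the error $\epsilon/\#\A_n$. We obtain partitions $X_a=\bigsqcup_{b\subset a}X_b$ and functions $f_a$. Let $\pi'=(X_b)$ and $f=\sum_af_a$. The first estimate follows by summation. The second follows from
\[
R_{\pi'}\phi-R_\pi\phi=\sum_{a}\sum_{b\subset a}\Bigl(\int_{X_b}h_{\phi,b}\,\der\mu-\lambda_b\int_{X_a}h_{\phi,b}\,\der\mu\Bigr).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:finite}
For $1\le j\le N$, let $\Delta_j:\Omega\to M$ be nonzero and $\A_j$-measurable with $\EE_{j-1}\Delta_j=0$. For every $\epsilon>0$ there are $f_1,\dots,f_N\in W$ such that, for all $c\in\R^N$,
\[
(1+\epsilon)^{-1}\Bigl\|\sum_jc_j\Delta_j\Bigr\|_{L^p(\PP;M)}\le\Bigl\|\sum_jc_jf_j\Bigr\|_W\le(1+\epsilon)\Bigl\|\sum_jc_j\Delta_j\Bigr\|_{L^p(\PP;M)} .
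\]
\end{cor}
\begin{proof}
Let $S$ be the unit sphere of the span of the $\Delta_j$ in $L^p(\PP;M)$. The set $H=\{|Z|^p\mid Z\in S\}$ is compact in $L^1(\mu\otimes\PP)$. Starting from $\pi_0$, apply Proposition~\ref{prop:step} successively to $\Delta_1,\dots,\Delta_N$, with this $H$ and an error $\delta>0$. We obtain $f_1,\dots,f_N$ and a copy $\pi$ of $\A_N$. For $Z=\sum_jc_j\Delta_j\in S$, \eqref{eq:JR} gives
\[
\bigl|\|J_\pi Z\|^p-1\bigr|\le N\delta,\qquad
\Bigl|\Bigl\|\sum_jc_jf_j\Bigr\|_W-\|J_\pi Z\|\Bigr|\le\delta\sum_j|c_j| .
\]
The $\Delta_j$ are linearly independent, so $\sum_j|c_j|$ is bounded on $S$. It remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}~(3) and (4)]
Both ``if'' statements follow from the embedding of $W$ into $L^p(\m)\oplus M$.

Suppose that $M$ is not superreflexive, and let $\Delta_j=y_j-y_{j-1}$ with $(y_j)_{j=0}^N$ as in (B4). Martingale differences form a basic sequence with constant $1$ in $L^p(\PP;M)$. Hence Corollary~\ref{cor:finite} with $\epsilon=1$ gives a basic sequence $f_1,\dots,f_N$ in $W$ with constant at most $4$, such that $\|f_j\|_W\ge\delta/2$ and $\|\sum_jf_j\|_W\le4$. As $N$ is arbitrary, (B4) shows that $W$ is not superreflexive.

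For (4), take nonzero $\omega_1,\dots,\omega_N\in M$ and independent Rademacher variables $r_j$, and apply Corollary~\ref{cor:finite} to $\Delta_j=r_j\omega_j$. Up to a factor $1+\epsilon$, we have $\|f_j\|_W=\|\omega_j\|$, and $\|\sum_j\pm f_j\|_W=(\EE\|\sum_jr_j\omega_j\|^p)^{1/p}$ for every choice of signs. So type and cotype inequalities pass from $W$ to $M$. The last assertion follows from Kwapie\'n's theorem~\cite{Kwa72} that a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space.
\end{proof}

\section{Inheritance of the Radon--Nikod\'ym property}\label{sec:RNP}
Corollary~\ref{cor:finite} treats finite martingales only. For an infinite martingale, a copy chosen at an early stage could make all later increments small, since each step of Proposition~\ref{prop:step} controls only a compact set of test functions. The next lemma shows that two fixed test functions are enough to prevent this.

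\begin{lem}\label{lem:select}
Let $(Y,s)$ be $(M,p)$ or $(M^*,q)$, and suppose that $Y$ fails the RNP. Then there are a $Y$-valued martingale $(y_n)$ adapted to a finite filtration, with $y_0=0$, functions $\Phi,\phi\in L^1(\mu\otimes\PP)$, and constants $c,K>0$ with the following properties. Call a copy $\pi$ \emph{good} if
\[
R_\pi\Phi<K^s\qquad\text{and}\qquad R_\pi\phi>(2c)^s .
\]
Then $\pi_0$ is good, and every good copy $\pi$ of $\A_k$ satisfies
\begin{enumerate}
\item $\|J_\pi y_k\|<K$;
\item $\|y_n-y_k\|_\pi>c$ for some $n>k$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $(y_n)$ from (B1). By the pointwise triangle inequality, for $\mu$-a.e.\ $x$ the sequence $|y_n|(x,\cdot)$ is a nonnegative submartingale. Let $\Phi=\sup_n|y_n|^s$. Doob's inequality for each $x$ and monotone convergence give
\[
\int\Phi\,\der(\mu\otimes\PP)\le\Bigl(\frac s{s-1}\Bigr)^s\sup_n\EE\|y_n\|^s<\infty .
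\]
The functions $\phi_n=|y_n-y_{n-1}|^s$ lie between $0$ and $2^s\Phi$. Hence a subsequence converges weakly in $L^1(\mu\otimes\PP)$ to some $\phi$, and
\[
R_{\pi_0}\phi\ge\inf_n\EE\|y_n-y_{n-1}\|^s>0 .
\]
Choose $c$ and $K$ so that $\pi_0$ is good.

Let $\pi$ be a good copy of $\A_k$. Then (1) follows from \eqref{eq:JR} and $|y_k|^s\le\Phi$. Since $R_\pi$ is a bounded functional, there is $n>k$ with $R_\pi\phi_n>(2c)^s$. For $Z=y_n-y_k$ we have $y_n-y_{n-1}=Z-\EE_{n-1}Z$, and therefore
\[
2c<\|y_n-y_{n-1}\|_\pi\le2\|Z\|_\pi .\qedhere
\]
\end{proof}

Goodness is defined by strict inequalities. So if $\pi$ is good, $\Phi,\phi\in H$ and $\epsilon$ is small enough, then the copy $\pi'$ in Proposition~\ref{prop:step} is good too.

\begin{proof}[Proof of Theorem \ref{thm:main1}~(1)]
One implication is Lemma~\ref{lem:sep}~(2). For the other, let $\{h_i\}_{i\ge1}$ be dense in $W$, and suppose that $M$ fails the RNP. Apply Lemma~\ref{lem:select} with $Y=M$. We construct integers $0=n_0<n_1<\cdots$, good copies $\pi_j$ of $\A_{n_j}$ refining one another, functions $f_j\in W$, and numbers $\epsilon_j>0$. We write $g_j=f_1+\dots+f_j$ and start with $\epsilon_1=1/2$.

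Suppose that $\pi_{j-1}$ and $\epsilon_j$ are given. Choose $n_j>n_{j-1}$ such that $\Delta_j=y_{n_j}-y_{n_{j-1}}$ satisfies $\|\Delta_j\|_{\pi_{j-1}}>c$. Apply Proposition~\ref{prop:step} to $\Delta_j$, with $H=\{\Phi,\phi,|\Delta_j|^p\}$ and a sufficiently small error. By \eqref{eq:JR}, we obtain a good copy $\pi_j$ and $f_j\in W$ such that
\begin{equation}\label{eq:inc}
\|f_j\|_p+\|\der f_j-J_{\pi_j}\Delta_j\|<\epsilon_j,\qquad\|\der f_j\|>c .
\end{equation}
By (S1), we can then choose $\epsilon_{j+1}\le\epsilon_j/2$ so small that every $g\in W$ with $\|g-g_j\|_p\le2\epsilon_{j+1}$ satisfies
\begin{equation}\label{eq:lsc}
\|\der g_j-\der h_i\|\le\|\der g-\der h_i\|+1/j\qquad(1\le i\le j).
\end{equation}
This completes the induction.

Since $\sum_{i\le j}J_{\pi_i}\Delta_i=J_{\pi_j}y_{n_j}$, we have $\|\der g_j\|\le K+1$. By \eqref{eq:inc}, $g_j$ converges in $L^p(\m)$ to some $g$ with $\|g-g_j\|_p\le2\epsilon_{j+1}$ for all $j$. By (S1), $g\in W$. Now \eqref{eq:lsc} gives
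\[
\limsup_{j\to\infty}\|\der g_j-\der g\|\le2\|\der g-\der h_i\|\qquad\text{for every }i .
\]
The right-hand side can be made arbitrarily small, so $\der g_j\to\der g$ in $M$. This contradicts $\|\der g_j-\der g_{j-1}\|=\|\der f_j\|>c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}~(2)]
Let $W$ be reflexive. By Lemma~\ref{lem:sep} and part (1), $M$ is separable and has the RNP. By (B2), it remains to prove that $M^*$ has the RNP. Suppose that it does not, and apply Lemma~\ref{lem:select} with $Y=M^*$.

We construct integers $0=n_0<n_1<\cdots$, good copies $\pi_j$ of $\A_{n_j}$ refining one another, and $f_j\in W$. With $u_j=J_{\pi_j}y_{n_j}\in M^*$, they will satisfy
\begin{gather}
\|f_j\|_p<2^{-j},\qquad\|\der f_j\|<3,\qquad\langle u_j,\der f_j\rangle>c,\label{eq:dual1}\\
|\langle u_j-u_{j-1},\der f_i\rangle|<2^{-j}c\qquad(1\le i<j).\label{eq:dual2}
\end{gather}

Suppose that $\pi=\pi_{j-1}$, $k=n_{j-1}$ and $f_1,\dots,f_{j-1}$ are given. Choose $n=n_j>k$ such that $Z=y_n-y_k$ satisfies $\|Z\|_\pi>c$. For an $\A_n$-measurable $\eta:\Omega\to M$, we have
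\[
R_\pi\bigl(Z(\eta)\bigr)=\sum_{a\in\A_k}\sum_{b\subset a}\frac{\PP(b)}{\PP(a)}\langle\indi_{X_a}Z(b),\eta(b)\rangle .
\]
By \eqref{eq:pinorm} and the duality of finite $\ell^p$-sums, we can choose $\eta$ with $\|\eta\|_\pi\le1$ and $R_\pi(Z(\eta))>c$. Let $\Delta=\eta-\EE_k\eta$. Since $\EE_k\Delta=0$ and $\EE_kZ=0$, we have
\[
\|\Delta\|_\pi\le2,\qquad R_\pi\bigl(y_n(\Delta)\bigr)=R_\pi\bigl(Z(\Delta)\bigr)=R_\pi\bigl(Z(\eta)\bigr)>c,
\]
and $R_\pi(Z(\der f_i))=0$ for $i<j$. Apply Proposition~\ref{prop:step} to $\Delta$ with
\[
H=\bigl\{\Phi,\ \phi,\ |\Delta|^p,\ y_n(\Delta)\bigr\}\cup\bigl\{Z(\der f_i)\mid i<j\bigr\},
\]
and call the result $\pi_j$ and $f_j$. By \eqref{eq:JR},
\begin{gather*}
\|J_{\pi_j}\Delta\|^p=R_{\pi_j}\bigl(|\Delta|^p\bigr),\qquad
\langle u_j,J_{\pi_j}\Delta\rangle=R_{\pi_j}\bigl(y_n(\Delta)\bigr),\\
\langle u_j-u_{j-1},\der f_i\rangle=R_{\pi_j}\bigl(Z(\der f_i)\bigr).
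\end{gather*}
If the error is small enough, then $\pi_j$ is good, so that $\|u_j\|<K$, and \eqref{eq:dual1} and \eqref{eq:dual2} hold. This completes the induction.

Let $u\in M^*$ be a weak$^*$ cluster point of the bounded sequence $(u_j)$. By \eqref{eq:dual1} and \eqref{eq:dual2},
\[
\langle u,\der f_i\rangle\ge c-\sum_{j>i}2^{-j}c\ge c/2\qquad(i\ge1).
\]
On the other hand, $(f_i)$ is bounded in the reflexive space $W$ and tends to $0$ in $L^p(\m)$. It therefore tends to $0$ weakly in $W$, which is a contradiction.
\end{proof}

\section{Sobolev spaces on infinite-dimensional tori}\label{sec:tori}
In this section we prove Theorem~\ref{thm:main2}, under the following standing assumption.

\begin{asm}\label{asm:torus}
$B$ is an infinite-dimensional separable Banach space with the RNP. The vectors $e_i\in B$ span a dense subspace, and the functionals $e_i^*\in B^*$ satisfy $\langle e_i^*,e_j\rangle=\delta_{ij}$ and $\|e_i^*\|\le2^{-i}$ for $i,j\ge1$. Moreover, $X=\T^\N$ and $\m$ is its Haar probability measure.
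\end{asm}

Such a system exists in every infinite-dimensional separable Banach space: take a Markushevich basis \cite[Section 1.f]{LT77} and rescale it. Define a group homomorphism $\Pi:B^*\to X$ and a function $\sfd$ by
\[
\Pi(b^*)=\bigl(\langle b^*,e_i\rangle\bmod1\bigr)_{i\ge1},\qquad
\sfd(x,y)=\inf\{\|b^*\|\mid\Pi(b^*)=x-y\}.
\]
Let $\Cyl$ be the algebra of smooth functions on $X$ that depend on finitely many coordinates. It is dense in $C(X)$. For $\phi\in\Cyl$ we set $\nabla\phi=\sum_i(\partial_i\phi)e_i:X\to B$, so that
\begin{equation}\label{eq:dirder}
\frac{\der}{\der t}\phi\bigl(x+\Pi(tb^*)\bigr)=\bigl\langle b^*,\nabla\phi\bigl(x+\Pi(tb^*)\bigr)\bigr\rangle .
\end{equation}

\begin{lem}\label{lem:metric}
The function $\sfd$ is a translation-invariant geodesic metric inducing the product topology. Every $\phi\in\Cyl$ is Lipschitz, and $\lip\phi\le\|\nabla\phi\|_B$.
\end{lem}
\begin{proof}
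If $t_i\in[-1/2,1/2]$ represents $x_i-y_i$, then $\Pi(\sum_it_ie_i^*)=x-y$. Hence
\[
\sup_i\frac{|x_i-y_i|_\T}{\|e_i\|}\le\sfd(x,y)\le\sum_i2^{-i}|x_i-y_i|_\T .
\]
Since $\Pi$ is a homomorphism, $\sfd$ is an invariant metric, and these bounds show that it induces the product topology. The map $\Pi$ is weak$^*$ continuous, so the infimum defining $\sfd(x,y)$ is attained at some $b^*$. The path $t\mapsto y+\Pi(tb^*)$, $t\in[0,1]$, is $\sfd(x,y)$-Lipschitz and joins $y$ to $x$. It is therefore a geodesic. Integrating \eqref{eq:dirder} along it and using the continuity of $\nabla\phi$ proves the last assertion.
\end{proof}

\begin{defi}
We call $F\in L^p(\m;B)$ a \emph{weak gradient} of $f\in L^p(\m)$ if
\begin{equation}\label{eq:ibp}
\int\phi F\,\der\m=-\int f\,\nabla\phi\,\der\m\qquad(\phi\in\Cyl).
\end{equation}
Such an $F$ is unique, and it equals $\nabla f$ when $f\in\Cyl$. We denote it by $\nabla f$ in general.
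\end{defi}

\begin{prop}\label{prop:ident}
A function $f\in L^p(\m)$ belongs to $W^{1,p}(X)$ if and only if it has a weak gradient. In that case $|Df|=\|\nabla f\|_B$ a.e.
\end{prop}
\begin{proof}
Suppose that $f$ has a weak gradient $F$. Choose nonnegative $\kappa_n\in\Cyl$ with integral $1$, supported in the ball of radius $1/n$ about $0$. Then $f*\kappa_n\in\Cyl$, and $\nabla(f*\kappa_n)=F*\kappa_n$ by \eqref{eq:ibp}. Moreover, $f*\kappa_n\to f$ in $L^p(\m)$ and $F*\kappa_n\to F$ in $L^p(\m;B)$. By Lemma~\ref{lem:metric}, $\|F\|_B$ is a relaxed slope of $f$. Thus $f\in W^{1,p}(X)$ and $|Df|\le\|F\|_B$.

Conversely, let $g$ be Lipschitz, $\phi\in\Cyl$ and $\|b^*\|\le1$. Put $\tau_t=\Pi(tb^*)$, so that $\sfd(x,x-\tau_t)\le|t|$. By invariance of $\m$,
\[
\int g(x)\,\frac{\phi(x+\tau_t)-\phi(x)}t\,\der\m(x)=\int\frac{g(x-\tau_t)-g(x)}t\,\phi(x)\,\der\m(x).
\]
Let $t\downarrow0$, using \eqref{eq:dirder} on the left and Fatou's lemma on the right, and take the supremum over $b^*$. This gives
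\[
\Bigl\|\int g\,\nabla\phi\,\der\m\Bigr\|_B\le\int|\phi|\lip g\,\der\m .
\]
If $f\in W^{1,p}(X)$, we apply this to the approximations in Definition~\ref{defi:sob} and obtain
\[
\Bigl\|\int f\,\nabla\phi\,\der\m\Bigr\|_B\le\int|\phi|\,|Df|\,\der\m\qquad(\phi\in\Cyl).
\]
Hence $\phi\mapsto-\int f\,\nabla\phi\,\der\m$ extends to a contraction from $L^1(|Df|\,\m)$ to $B$. By (B3), it is represented by a function $u$ with $\|u\|_B\le1$. Then $F=|Df|\,u$ is a weak gradient of $f$, and $\|F\|_B\le|Df|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
(1) The map $\nabla:W^{1,p}(X)\to L^p(\m;B)$ is linear and $\|\nabla f\|_B=|Df|$. The triangle wave $x\mapsto|x_i|_\T$ has weak gradient $\sigma_ie_i$, where $\sigma_i=\pm1$ a.e. So the closed submodule generated by gradients contains $\indi_Ae_i$ for every $i$ and every Borel set $A$. It is therefore all of $L^p(\m;B)$. The uniqueness in Definition~\ref{defi:cot} gives (1).

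(2) If $W^{1,p}(X)$ is reflexive, then $L^p(\m;B)^*$ has the RNP by Theorem~\ref{thm:main1}~(2). So does its subspace $B^*$.

Conversely, suppose that $B^*$ has the RNP, and let $(f_n)$ be bounded in $W^{1,p}(X)$. After passing to a subsequence, $f_n\to f$ weakly in $L^p(\m)$, and $f\in W^{1,p}(X)$ by (S1). For $\phi\in\Cyl$ and $b^*\in B^*$, \eqref{eq:ibp} gives
\[
\int\phi\,\langle b^*,\nabla f_n-\nabla f\rangle\,\der\m=-\int(f_n-f)\,\langle b^*,\nabla\phi\rangle\,\der\m\longrightarrow0 .
\]
By (B3), the dual of $L^p(\m;B)$ is $L^q(\m;B^*)$, and the functions $\phi b^*$ span a dense subspace of it. As $(\nabla f_n)$ is bounded, $\nabla f_n\to\nabla f$ weakly in $L^p(\m;B)$. Hence $f_n\to f$ weakly in $W^{1,p}(X)$. By the Eberlein--\v{S}mulian theorem, $W^{1,p}(X)$ is reflexive.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{The counterexample and the possible fibers}
Let $\mathcal J$ be James's space; see \cite{Jam50} or \cite[Example 1.d.2]{LT77}. It has a shrinking basis and has codimension one in $\mathcal J^{**}$. Thus $\mathcal J^*$ and $\mathcal J^{**}$ are separable dual spaces, and both have the RNP by (B2). Neither is reflexive.

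\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Apply Theorem~\ref{thm:main2} to $B=\mathcal J^*$. The space $W^{1,p}(X)$ is reflexive for every $p\in(1,\infty)$. The cotangent module $L^p(\m;B)$ contains $B$, so it is not reflexive.

(2) If a space has separable cotangent fiber $B$, then its cotangent module is separable. By Lemma~\ref{lem:sep}~(1) and Theorem~\ref{thm:main1}~(1), this module has the RNP, and so does its subspace $B$. If $W^{1,p}$ is reflexive, then $B^*$ has the RNP by Theorem~\ref{thm:main1}~(2), since it embeds in the tangent module. The converse statements follow from Theorem~\ref{thm:main2} when $\dim B=\infty$. When $0<\dim B=n<\infty$, the construction of Section~\ref{sec:tori} applies without change on $\T^n$. For $B=\{0\}$, take a single point.
\end{proof}

\begin{ex}
Neither $c_0$ nor $L^1(0,1)$ is the cotangent fiber of any metric measure space, since they fail the RNP. The space $\ell^1$ is a cotangent fiber. Every Sobolev space with this fiber is separable and not reflexive, since $\ell^\infty$ fails the RNP.
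\end{ex}

\begin{rem}
The use of a space like $\mathcal J^*$ cannot be avoided. If $W^{1,p}(X)$ is reflexive, then $L^p(T^*X)$ has separable dual by Theorem~\ref{thm:main1}~(2), so its bounded sequences have weakly Cauchy subsequences. Hence the question in the introduction has a positive answer whenever the module is weakly sequentially complete. By \cite{ES24}, a counterexample must also have infinite Hausdorff dimension.
\end{rem}

\subsection{Cutting the torus open}
On the torus, the constant fields $b\in B\setminus\{0\}$ are not gradients. We now remove a set of small measure so that they become gradients. This destroys reflexivity without changing the fiber.

Let $(e_i^*)$ be a shrinking basis of $\mathcal J$ with $\|e_i^*\|=2^{-i}$, and let $(e_i)$ be the dual basis of $B=\mathcal J^*$. Regarding $\mathcal J$ as a subspace of $B^*$, we are in the setting of Assumption~\ref{asm:torus}. Let $Q=\prod_i[0,a_i]\subset X$, where $a_i\in(0,1)$ and $\prod_ia_i>0$. The measure $\m(Q)$ can be arbitrarily close to $1$.

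\begin{prop}\label{prop:cube}
The space $(X,\sfd,\m|_Q)$ has cotangent fiber $B$, and its Sobolev space is not reflexive. In particular, there are two spaces whose cotangent modules are both isometric to $L^p([0,1];B)$, such that exactly one of them has a reflexive Sobolev space.
\end{prop}
\begin{proof}
Write $W'$ and $|D'f|$ for the Sobolev space and the minimal relaxed slope with respect to $\m|_Q$. Let $Q_N=\prod_{i\le N}(0,a_i)$.

Let $f\in W'$, and take Lipschitz functions $f_j$ as in Definition~\ref{defi:sob} for $G=|D'f|$. By Proposition~\ref{prop:ident}, $\|\nabla f_j\|_B\le\lip f_j$ a.e. By (B3), $L^p(Q;B)=L^q(Q;\mathcal J)^*$. So a subsequence of $(\nabla f_j|_Q)$ converges weakly$^*$ to some $F\in L^p(Q;B)$. Testing with $\indi_Ay$, for Borel sets $A\subset Q$ and unit vectors $y\in\mathcal J$, shows that $\|F\|_B\le|D'f|$ a.e. Moreover,
\begin{equation}\label{eq:cube}
\int_Q\phi\,\langle e_i^*,F\rangle\,\der\m=-\int_Qf\,\partial_i\phi\,\der\m\qquad\bigl(i\le N,\ \phi\in C_c^\infty(Q_N)\bigr).
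\end{equation}
Indeed, apply \eqref{eq:ibp} to $f_j$ with the test function $\phi\psi$, where $\psi\in\Cyl$ does not depend on $x_1,\dots,x_N$. Let $\psi$ converge boundedly a.e.\ to the indicator of $\{x\mid x_l\in[0,a_l]\text{ for all }l>N\}$, and then let $j\to\infty$. The identities \eqref{eq:cube} determine $F$. Hence $F$ depends linearly on $f$, and $F=\nabla f|_Q$ for $f\in\Cyl$.

Let $E_N$ be the average over $x_l\in[0,a_l]$ for all $l>N$, and let $P_N$ be the $N$th basis projection of $B$. By \eqref{eq:cube}, $E_Nf$ belongs to the classical Sobolev space $W^{1,p}(Q_N)$, and
\[
\sum_{i\le N}(\partial_iE_Nf)\,e_i=P_NE_NF .
\]
As $N\to\infty$, we have $E_Nf\to f$ in $L^p(Q)$ and $P_NE_NF\to F$ in $L^p(Q;B)$. Restrictions of smooth functions on $\T^N$ are dense in $W^{1,p}(Q_N)$. So there are $\phi_N\in\Cyl$ with $\phi_N\to f$ in $L^p(Q)$ and $\nabla\phi_N\to F$ in $L^p(Q;B)$. Lemma~\ref{lem:metric} now gives $|D'f|\le\|F\|_B$. Therefore $|D'f|=\|F\|_B$.

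For a finite sum $b=\sum_ib_ie_i$, the function $\ell_b(x)=\sum_ib_ix_i$ on $Q$ is the restriction of an element of $\Cyl$, and its field $F$ is the constant $b$. These fields generate $L^p(Q;B)$, which is thus the cotangent module. Finally, $|\ell_b|\le\sum_i|\langle e_i^*,b\rangle|\le\|b\|_B$ on $Q$. Hence $b\mapsto\ell_b$ extends to an isomorphic embedding of $B$ into $W'$, and $W'$ is not reflexive.

The last assertion follows by comparison with $(X,\sfd,\m)$, because $\m$ and $\m|_Q/\m(Q)$ are both isomorphic to the Lebesgue measure on $[0,1]$.
\end{proof}

\section{Remaining problems and future directions}\label{sec:arg}
\subsection{Hereditary reflexivity}
In our counterexample, the failure of reflexivity of the module becomes visible in the Sobolev space once the measure is restricted. We do not know whether this always happens. If $W^{1,p}(X,\sfd,\m')$ is reflexive for every nonzero $\m'\le\m$, must $L^p(T^*X)$ be reflexive? The difficulty is that decreasing the measure can decrease minimal relaxed slopes.

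\subsection{Other martingale properties}
Corollary~\ref{cor:finite} transfers any property of $W^{1,p}(X)$ that restricts its finite basic sequences. The UMD property is not of this form, and our argument does not decide whether it passes from $W^{1,p}(X)$ to $L^p(T^*X)$.

\end{document}
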